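\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\A{\mathcal{A}}
\newcommand\Q{\mathbf{Q}}
\newcommand\pair[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Res}{Res}

\title{Jack characters and free cumulants:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lassalle's theorem that the power sum coefficients of Jack polynomials are polynomials in the free cumulants of an anisotropic Young diagram. We use only the Pieri formula for $p_1$ and the Laplace-Beltrami operator. The same argument yields the top term of these polynomials and their polynomial dependence on the Jack parameter.
\end{abstract}

\section{Introduction}

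Kerov and Biane~\cite{B} discovered that a normalized irreducible character of the symmetric group, taken at a fixed cycle, is a polynomial in the free cumulants of the Young diagram. Lassalle~\cite{La2} carried this over to Jack polynomials. We start with his statement.

For a partition $\mu$ we write $|\mu|$ for the sum of its parts, $l(\mu)$ for their number, $m_i(\mu)$ for the multiplicity of $i$, and $z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$. Let $J_\la=\sum_\rho\theta^\la_\rho\,p_\rho$ be the power sum expansion of the Jack symmetric function with parameter $\al$. The ``Jack character'' $\vartheta_\mu$ is the function on partitions given by
\begin{equation}\label{char}
\vartheta_\mu(\la)=\binom{|\la|-|\mu|+m_1(\mu)}{m_1(\mu)}\,z_\mu\,\theta^\la_{\mu,1^{|\la|-|\mu|}}
\end{equation}
if $|\la|\ge|\mu|$, and by $0$ otherwise. When $\mu$ has no part $1$ the binomial factor disappears, and we get the quantity $\vartheta^\la_\mu$ of~\cite{La2}.

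Kerov's transition measure~\cite{K} of the anisotropic diagram of $\la$ has moment series
\[\mathcal{M}_\la(z)=\prod_{j=1}^{l(\la)}\big(z-\la_j+j/\al\big)\Big/\prod_{j=1}^{l(\la)+1}\big(z-\la_j+(j-1)/\al\big).\]
After cancellation, the poles and zeros are the $\al$-contents of the inside and outside corners. The free cumulants $R_k(\la)$ are defined by writing the compositional inverse of $\mathcal{M}_\la$ as $u^{-1}+\sum_{k\ge1}R_k(\la)u^{k-1}$. We give $R_k$ the weight $k$.

\begin{theo}[{\cite[Propositions 9.1 and 9.2]{La2}}]\label{th1}
Let $\mu$ have no part $1$. There is a polynomial $K_\mu$ with coefficients in $\Q(\al)$ such that, whenever $|\la|\ge|\mu|$,
\[\vartheta_\mu(\la)=K_\mu\big(R_2(\la),R_3(\la),\ldots,R_{|\mu|-l(\mu)+2}(\la)\big).\]
Its highest weight is $|\mu|+l(\mu)$.
\end{theo}

The difficulty lies in the existence of $K_\mu$. In~\cite{La2} it is deduced from the shifted symmetry of $\vartheta_\mu$~\cite[Proposition 2]{La1}, which rests on the theory of shifted Jack polynomials and their binomial formula~\cite{KS,OO}. The Pieri formula and the Laplace-Beltrami operator then give an overdetermined linear system for $K_\mu$, from which the bounds follow. Do\l\k{e}ga and F\'eray~\cite{DF} take existence from the same source, and analyse this system to prove that the coefficients are polynomials in $\al$. The recent operator treatment in~\cite{T} also starts from the binomial formula. A second route is that of Ben Dali and Do\l\k{e}ga~\cite[Section 3]{BD}. They expand a basis of shifted symmetric functions in Jack characters and invert the transition matrix. This even gives integer coefficients, but it requires the Nazarov-Sklyanin hierarchy and its spectrum~\cite{NS}.

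We shall show that neither theory is needed. It is convenient to rescale the free cumulants as
\[r_k=\al^kR_{k+1}\quad(k\ge1),\qquad r_\mu=\prod_i r_{\mu_i}.\]
Let $\A=\Q[\al,\beta,r_1,r_2,\ldots]$ be the polynomial ring in independent indeterminates. For $f\in\A$, the value $f(\la)\in\Q(\al)$ is obtained by setting $\beta=1-\al$ and $r_k=\al^kR_{k+1}(\la)$. We use two gradings on $\A$, and on $\A[x]$ with $x$ one more indeterminate:
\[\begin{array}{c|cccc}
&\al&\beta&r_k&x\\ \hline
\text{degree}&2&1&k-1&1\\
\text{weight}&0&0&k+1&1
\end{array}\]
Thus $r_\mu$ has degree $d(\mu)=|\mu|-l(\mu)$ and weight $w(\mu)=|\mu|+l(\mu)$. The symbol $O(w)$ stands for a polynomial all of whose monomials have weight at most $w$.

\begin{theo}\label{th2}
For any partition $\mu$ there is a unique $K_\mu\in\A$, homogeneous of degree $d(\mu)$, such that $\vartheta_\mu(\la)=K_\mu(\la)$ for all $\la$. One has $K_\mu=r_\mu+O(w(\mu)-1)$.
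\end{theo}

This contains Theorem~\ref{th1}. Indeed no indeterminate has negative degree, so $r_k=\al^kR_{k+1}$ can occur in $K_\mu$ only if $k+1\le d(\mu)+2$. The additional information on the coefficients and on the top term was first obtained in~\cite{DF}. For example
\begin{equation*}
\begin{split}
K_2&=r_2+\beta r_1,\qquad K_3=r_3+3\beta r_2+(\al+2\beta^2)r_1,\\
K_{2,2}&=r_2^2+2\beta r_2r_1-4r_3+(\beta^2-2\al)r_1^2-10\beta r_2-(2\al+6\beta^2)r_1.
\end{split}
\end{equation*}

The idea is that every function on partitions has a Taylor expansion in Jack characters. The corresponding ``partial derivatives'' are iterated commutators of two difference operators. They act on $\A$ as $k\,\partial/\partial r_k$ up to terms of lower weight. Hence the Taylor expansion of $r_\mu$ is finite and unitriangular, and we only have to invert it.

Several ingredients are borrowed, although we prove them here. The two difference operators are the left-hand sides of Lassalle's system. The effect of adding a node and the leading terms of these operators appear in another form in~\cite[Theorem 8.4 and Proposition 10.1]{La2}. In~\cite{La3} relations of the same kind are used to expand symmetric functions of contents in characters. Olshanski~\cite[Section 6]{O} used the first operator to prove polynomiality of Plancherel averages without shifted Jack polynomials, and Garsia and Tesler~\cite{GT} obtained polynomial formulas from Pieri recursions in the Macdonald case. Expanding in characters and then inverting is the plan of~\cite{BD}. Generating power sums by commutators is a standard device, see for instance~\cite{SV}. What we add is the observation that these commutators prove existence.

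Sections 2 and 3 set up Jack polynomials and free cumulants. Section 4 studies the two difference operators, and Section 5 proves Theorem~\ref{th2}. The rest is complementary. Section 6 gives an example, Section 7 justifies Lassalle's algorithm, and Section 8 recovers his two theorems on row partitions.

\section{Jack polynomials}

\subsection{Taylor formula}

We follow the conventions of~\cite[Section VI.10]{Ma} and~\cite{S}. The $J_\la$ form a basis of $\mathcal{S}=\Q(\al)[p_1,p_2,\ldots]$, with $J_\emptyset=1$. So a function $f$ from partitions to $\Q(\al)$ is the same thing as a linear form $g\mapsto\pair{f}{g}$ on $\mathcal{S}$, with $\pair{f}{J_\la}=f(\la)$.

Put $q_1=p_1-1$, $q_k=p_k$ for $k\ge2$, and $q_\nu=\prod_iq_{\nu_i}$. Substituting $p_1=1+q_1$ in $J_\la$ and comparing with \eqref{char}, we get $J_\la=\sum_\nu z_\nu^{-1}\vartheta_\nu(\la)\,q_\nu$. In other words
\begin{equation}\label{dual}
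\pair{\vartheta_\mu}{q_\nu}=z_\mu\,\delta_{\mu\nu},
\end{equation}
and any function $f$ satisfies
\begin{equation}\label{taylor}
f(\la)=\sum_\nu z_\nu^{-1}\pair{f}{q_\nu}\,\vartheta_\nu(\la).
\end{equation}
For each $\la$ only finitely many terms are nonzero.

\subsection{Pieri formula}

Given $\la$, put $x_i=\al\la_i-i+1$, and let $\la^{(i)}$ be obtained by increasing $\la_i$ by one. We use two classical facts. The first is the Pieri formula~\cite[Theorem 6.1]{S}, in the form given in~\cite{La0}:
\begin{equation}\label{pieri}
p_1J_\la=\sum_{i=1}^{l(\la)+1}c_i(\la)\,J_{\la^{(i)}},\qquad
c_i(\la)=\frac{1}{x_i+l(\la)+1}\prod_{\substack{j=1\\ j\ne i}}^{l(\la)+1}\frac{x_i-x_j+1}{x_i-x_j}.
\end{equation}
If $\la^{(i)}$ is not a partition then $c_i(\la)=0$, and such terms are omitted.

The second is that $J_\la$ is an eigenfunction of the Laplace-Beltrami operator
\[D=\frac12\sum_{i,j\ge1}\Big(\al\, ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}+(i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}\Big)+\frac{\al-1}{2}\sum_{i\ge2}i(i-1)\,p_i\frac{\partial}{\partial p_i},\]
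with eigenvalue $\sum_{(i,j)\in\la}\big(\al(j-1)-i+1\big)$. See~\cite[Theorem 3.1]{S}, or~\cite[Section 2.2]{BD} for this form.

We have $Dp_1-p_1D=\al E$, where $E$ is the derivation of $\mathcal{S}$ such that $Eq_k=kq_{k+1}$ for all $k\ge1$. The eigenvalue increases by $x_i$ from $\la$ to $\la^{(i)}$. Therefore \eqref{pieri} implies
\begin{equation}\label{pieri2}
\al\,EJ_\la=\sum_i c_i(\la)\,x_i\,J_{\la^{(i)}}.
\end{equation}

\section{Free cumulants}

\subsection{Moments}

The rescaled moment series is
\begin{equation}\label{G}
G_\la(z)=\al^{-1}\mathcal{M}_\la(z/\al)=\frac{1}{z+N}\prod_{j=1}^N\frac{z-x_j+1}{z-x_j},
\end{equation}
for any $N\ge l(\la)$. Its expansion at infinity has no term in $z^{-2}$, so $R_1(\la)=0$. Its compositional inverse is therefore the value at $\la$ of
\[Z(u)=u^{-1}+\al\sum_{k\ge1}r_ku^k.\]
Since $G_\emptyset(z)=1/z$, we have $r_k(\emptyset)=0$ for all $k$.

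Let $G(z)=\sum_{n\ge0}M_nz^{-n-1}$ be the compositional inverse of $Z$ over $\A$, so that $G_\la$ is the value of $G$ at $\la$. The equation $zG=1+\sum_k\al r_kG^{k+1}$ gives $M_0=1$ and $M_1=0$. As $\al r_k$ has degree and weight $k+1$, it also shows by induction that $M_n$ is homogeneous of degree $n$ and of weight $n$, and is divisible by $\al$ for $n\ge1$.

Taking $N=l(\la)+1$ in \eqref{G}, the factor $z+N$ cancels, and the residue at $x_i$ is $c_i(\la)$. Hence $G_\la(z)=\sum_ic_i(\la)/(z-x_i)$. This is Kerov's formula~\cite{K}
\begin{equation}\label{mom}
\sum_ic_i(\la)\,x_i^n=M_n(\la).
\end{equation}

\subsection{Lagrange formula}

Functions of $z$ are always expanded as Laurent series in $z^{-1}$. We write $\Res$ for the coefficient of $z^{-1}$, $[u^k]$ for the coefficient of $u^k$, and $G^{-k}$ for $1/G^k$. For any such series $\phi$ and any $k\ge1$, the Lagrange formula reads
\begin{equation}\label{lag}
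-\Res\big(G^{-k}\phi'\big)=k\,[u^k]\,\phi(Z(u)).
\end{equation}
Indeed, expanding $\phi$ in powers of $G$, we may assume $\phi=G^m$. If $m\ne k$ then $G^{-k}\phi'$ is a derivative, and both sides vanish. If $m=k$ both sides equal $k$.

The choices $\phi=z$, $G$ and $zG$ give, with $r_0=0$,
\begin{equation}\label{res}
-\Res G^{-k}=k\al r_k,\quad
-\Res\big(G^{-k}G'\big)=\delta_{k1},\quad
-\Res\big(G^{-k}(zG)'\big)=k\al r_{k-1}.
\end{equation}

\section{Adding a node}

Passing from $\la$ to $\la^{(i)}$ replaces $x_i$ by $x_i+\al$ in \eqref{G}. With $y=z-x_i$ and $\beta=1-\al$, this gives
\begin{equation}\label{ratio}
\frac{G_\la(z)}{G_{\la^{(i)}}(z)}=\frac{(y+1)(y-\al)}{y(y+\beta)}=1-\frac{\al}{y(y+\beta)}.
\end{equation}
Returning to independent indeterminates, define $\gamma_{k,n}\in\Q[\al,\beta]$ and $s_{k,n}\in\A[x]$ by
\[\Big(1-\frac{\al}{y(y+\beta)}\Big)^k=1-k\al\sum_{n\ge2}\gamma_{k,n}\,y^{-n},\qquad
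s_{k,n}=\Res\big(G^{-k}(z-x)^{-n}\big).\]
Then $\gamma_{k,n}$ is homogeneous of degree $n-2$, with $\gamma_{k,2}=1$ and $\gamma_{k,3}=-\beta$. The polynomial $s_{k,n}$ is homogeneous of degree and weight $k+1-n$, and vanishes for $n>k+1$. Let $\tau:\A\to\A[x]$ be the homomorphism of $\Q[\al,\beta]$-algebras such that
\begin{equation}\label{tau}
\tau r_k=r_k+\sum_{n\ge2}\gamma_{k,n}\,s_{k,n}.
\end{equation}
Let $P\mapsto\langle P\rangle$ be the $\A$-linear map from $\A[x]$ to $\A$ sending $x^n$ to $M_n$. Our two difference operators are
\[\Delta_0f=\langle\tau f\rangle-f,\qquad \Delta_1f=\al^{-1}\langle x\,\tau f\rangle.\]
Both map $\A$ to itself, because $\al$ divides $M_n$ for $n\ge1$. We compare them with the derivations
\[d_0=\frac{\partial}{\partial r_1},\qquad d_1=\sum_{k\ge2}k\,r_{k-1}\frac{\partial}{\partial r_k},\]
which lower the weight by $2$ and $1$ respectively.

\begin{prop}\label{pr1}
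Let $f\in\A$ and $g\in\mathcal{S}$.
\begin{itemize}
\item[(i)] One has $\pair{\Delta_0f}{g}=\pair{f}{q_1g}$ and $\pair{\Delta_1f}{g}=\pair{f}{Eg}$.
\item[(ii)] The operators $\Delta_0$ and $\Delta_1$ are homogeneous of degrees $0$ and $-1$.
\item[(iii)] If $f=O(w)$, then $\Delta_0f=d_0f+O(w-3)$ and $\Delta_1f=d_1f+O(w-2)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{ratio} and the first formula of \eqref{res}, $r_k(\la^{(i)})$ is the value of $\tau r_k$ at $\la$ and $x=x_i$. Since $\tau$ is a homomorphism, the same holds with any $f$ in place of $r_k$. By \eqref{mom} we get
\[\langle x^e\,\tau f\rangle(\la)=\sum_ic_i(\la)\,x_i^e\,f(\la^{(i)})\qquad(e=0,1).\]
In view of \eqref{pieri} and \eqref{pieri2}, this is the claim for $g=J_\la$, which suffices.

(ii) Both $\tau$ and $\langle\,\cdot\,\rangle$ preserve the degree, and $x/\al$ has degree $-1$.

(iii) We have $\tau r_k=r_k+s_{k,2}+O(k-2)$, where $s_{k,2}$ has weight two less than $r_k$. Hence
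\[\tau f=f+\sum_ks_{k,2}\,\frac{\partial f}{\partial r_k}+O(w-3).\]
The map $\langle\,\cdot\,\rangle$ preserves the weight, and $\langle xf\rangle=M_1f=0$. So it remains to check that $\langle s_{k,2}\rangle=\delta_{k1}$ and $\langle xs_{k,2}\rangle=k\al r_{k-1}$. Applying $\langle\,\cdot\,\rangle$ coefficientwise, we have
\begin{equation}\label{cauchy}
\langle(z-x)^{-1}\rangle=G,\qquad\langle x(z-x)^{-1}\rangle=zG-1.
\end{equation}
Differentiation gives $\langle(z-x)^{-2}\rangle=-G'$ and $\langle x(z-x)^{-2}\rangle=-(zG)'$. The last two formulas of \eqref{res} finish the proof.
\end{proof}

\section{Proof of the theorem}

Define $\Q[\al,\beta]$-linear operators on $\A$ by
\[T_1=\Delta_0,\qquad T_{k+1}=\frac1k\,(T_k\Delta_1-\Delta_1T_k).\]

\begin{prop}\label{pr2}
The operator $T_k$ is homogeneous of degree $1-k$. For $f=O(w)$ in $\A$ and $g\in\mathcal{S}$, one has
\[\pair{T_kf}{g}=\pair{f}{q_kg},\qquad T_kf=k\,\frac{\partial f}{\partial r_k}+O(w-k-2).\]
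\end{prop}

\begin{proof}
We use induction on $k$ and Proposition~\ref{pr1}, which contains the case $k=1$. The assertion on the degree is clear. Since $E$ is a derivation,
\[k\,\pair{T_{k+1}f}{g}=\pair{f}{E(q_kg)-q_kEg}=k\,\pair{f}{q_{k+1}g}.\]
Finally $\partial/\partial r_k$ lowers the weight by $k+1$, and $d_1$ lowers it by $1$. So $T_{k+1}f$ differs by $O(w-k-3)$ from
\begin{equation}\label{comm}
\Big(\frac{\partial}{\partial r_k}\,d_1-d_1\frac{\partial}{\partial r_k}\Big)f=(k+1)\frac{\partial f}{\partial r_{k+1}},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $T_\nu=T_{\nu_1}T_{\nu_2}\cdots T_{\nu_{l(\nu)}}$, and let $b_{\mu\nu}\in\Q[\al,\beta]$ be the value of $z_\nu^{-1}T_\nu r_\mu$ at $r_1=r_2=\cdots=0$. By Proposition~\ref{pr2} it is homogeneous of degree $d(\mu)-d(\nu)$, and
\[T_\nu r_\mu=\prod_i\Big(\nu_i\frac{\partial}{\partial r_{\nu_i}}\Big)\,r_\mu+O\big(w(\mu)-w(\nu)-1\big).\]
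When $w(\nu)\ge w(\mu)$ the last term vanishes, so that $b_{\mu\nu}=\delta_{\mu\nu}$.

On the other hand $\pair{r_\mu}{q_\nu}=\pair{T_\nu r_\mu}{1}=(T_\nu r_\mu)(\emptyset)$, which is $z_\nu b_{\mu\nu}$ at $\beta=1-\al$. The Taylor formula \eqref{taylor} thus becomes the following identity between functions on partitions:
\begin{equation}\label{tri}
r_\mu=\vartheta_\mu+\sum_{w(\nu)<w(\mu)}b_{\mu\nu}\,\vartheta_\nu.
\end{equation}
The sum is finite. By induction on $w(\mu)$, the polynomials
\[K_\mu=r_\mu-\sum_{w(\nu)<w(\mu)}b_{\mu\nu}\,K_\nu\]
have all the stated properties.

For uniqueness, the functions $\vartheta_\mu$ are linearly independent over $\Q(\al)$ by \eqref{dual}, hence so are the functions $r_\mu$ by \eqref{tri}. Let $f\in\A$ be homogeneous for the degree and vanish on all partitions. The coefficient of each $r_\mu$ in $f$ has the form $\beta^mP(\al/\beta^2)$, with $P$ a polynomial over $\Q$, and it vanishes at $\beta=1-\al$. As $\al/(1-\al)^2$ is not constant, $P=0$.
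\end{proof}

\section{An example}

We have $M_2=\al r_1$ and $M_3=\al r_2$, and \eqref{tau} gives
\[\tau r_1=r_1+1,\quad\tau r_2=r_2+2x-\beta,\quad\tau r_3=r_3+3x^2-3\al r_1-3\beta x+\beta^2-\al.\]
From this we compute
\[\begin{array}{c|cccc}
&\Delta_1&T_1&T_2&T_3\\ \hline
r_1&0&1&0&0\\
r_2&2r_1&-\beta&2&0\\
r_3&3r_2-3\beta r_1&\beta^2-\al&-6\beta&3
\end{array}\]
So \eqref{tri} reads
\[r_1=\vartheta_1,\qquad r_2=\vartheta_2-\beta\vartheta_1,\qquad r_3=\vartheta_3-3\beta\vartheta_2+(\beta^2-\al)\vartheta_1.\]
Inversion gives $K_1=r_1$ and the values of $K_2$ and $K_3$ displayed in the introduction.

\section{Lassalle's algorithm}

Let $\mu\setminus k$ be obtained from $\mu$ by deleting a part $k$, and $\mu_{\downarrow(k)}$ by replacing such a part by $k-1$.

\begin{prop}\label{pr3}
For $\mu\ne\emptyset$, the polynomial $K_\mu$ is the only solution $f$, vanishing at $r_1=r_2=\cdots=0$, of
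\[\Delta_0f=m_1(\mu)\,K_{\mu\setminus1},\qquad\Delta_1f=\sum_{k\ge2}k\,m_k(\mu)\,K_{\mu_{\downarrow(k)}}.\]
This holds with coefficients in $\Q(\al,\beta)$, and also in $\Q(\al)$ after setting $\beta=1-\al$.
\end{prop}

\begin{proof}
By \eqref{dual}, $\pair{\vartheta_\mu}{g}$ is the value of $\prod_i(\mu_i\,\partial/\partial q_{\mu_i})\,g$ at $q_1=q_2=\cdots=0$. The Leibniz rule gives
\[\pair{\vartheta_\mu}{q_1g}=m_1(\mu)\,\pair{\vartheta_{\mu\setminus1}}{g},\qquad
\pair{\vartheta_\mu}{Eg}=\sum_{k\ge2}k\,m_k(\mu)\,\pair{\vartheta_{\mu_{\downarrow(k)}}}{g}.\]
So $K_\mu$ satisfies both equations as a function on partitions. They are homogeneous for the degree, hence they hold in $\A$ by the uniqueness argument of Section 5. The vanishing of $K_\mu$ at $r_1=r_2=\cdots=0$ follows from its inductive definition, since $b_{\mu\emptyset}=0$.

The difference of two solutions is annihilated by $\Delta_0$ and $\Delta_1$. If it were nonzero, its component of highest weight would be annihilated by $d_0$ and $d_1$, hence by every $\partial/\partial r_k$ in view of \eqref{comm}. The difference would then be a nonzero constant, which is excluded.
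\end{proof}

If $\mu$ has a part $2$ and no part $1$, then \eqref{char} and $r_1(\la)=|\la|$ give $K_{\mu_{\downarrow(2)}}=(r_1-|\mu|+2)K_{\mu\setminus2}$. Thus we recover the linear system of~\cite[Section 9]{La2}, together with its solvability for independent $\al$ and $\beta$.

\section{The case of rows}

Define $L_k\in\al\A$, homogeneous of weight $k$, by
\[L(u)=\sum_kL_ku^k=-\log\big(-u^2Z'(u)\big)=-\log\Big(1-\sum_{j\ge2}(j-1)R_j\,(\al u)^j\Big).\]
For $\al=1$, the series $\exp L$ is the one introduced by Goulden and Rattan~\cite{GR}.

\begin{theo}[{\cite[Theorems 10.2 and 10.3]{La2}}]\label{th3}
For $k\ge1$ one has
\[K_k=r_k+\frac{k\beta}{2\al}L_k+O(k-1).\]
That is, the components of $K_k$ of weights $k+1$ and $k$ are
\[\al^kR_{k+1}\qquad\text{and}\qquad
\al^{k-1}\beta\,\frac k2\sum_{\substack{|\rho|=k\\ m_1(\rho)=0}}(l(\rho)-1)!\,\prod_{j\ge2}\frac{\big((j-1)R_j\big)^{m_j(\rho)}}{m_j(\rho)!}.\]
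\end{theo}

\begin{proof}
The second form follows from the first by expanding the logarithm. We have $K_1=r_1$ and $L_1=0$, so let $k\ge2$ and argue by induction. Differentiating \eqref{cauchy} twice gives
\[2\langle s_{k,3}\rangle=\Res\big(G^{-k}G''\big),\qquad2\langle xs_{k,3}\rangle=\Res\big(G^{-k}(zG)''\big).\]
Apply \eqref{lag} with $\phi=G'$ and $\phi=(zG)'$, noting that $G'(Z(u))=1/Z'(u)$. Since $\gamma_{k,3}=-\beta$, we obtain
\begin{equation*}
\begin{split}
\Delta_0r_k&=\frac{k\beta}{2}\,[u^k]\,\frac{1}{Z'}+O(k-3),\\
\Delta_1r_k&=kr_{k-1}+\frac{k\beta}{2\al}\,[u^k]\Big(u+\frac{Z}{Z'}\Big)+O(k-2).
\end{split}
\end{equation*}
Next $d_0Z=\al u$ and $d_1Z=uZ+u^2Z'$. As $d_eL=-(d_eZ)'/Z'$ for $e=0,1$, this gives
\[d_0L=-\frac{\al}{Z'},\qquad d_1L=-\frac{Z+3uZ'+u^2Z''}{Z'}=u^2L'-\Big(u+\frac{Z}{Z'}\Big).\]
Put $H_k=r_k+k\beta L_k/(2\al)$. By these formulas and Proposition~\ref{pr1}(iii),
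\[\Delta_0H_k=O(k-3),\qquad\Delta_1H_k=kH_{k-1}+O(k-2).\]

By Proposition~\ref{pr3} we have $\Delta_0K_k=0$ and $\Delta_1K_k=kK_{k-1}$, and by induction $K_{k-1}=H_{k-1}+O(k-2)$. So $f=K_k-H_k$ satisfies $\Delta_0f=O(k-3)$ and $\Delta_1f=O(k-2)$. By Theorem~\ref{th2}, $f=O(k)$. Its component of weight $k$ is therefore annihilated by $d_0$ and $d_1$, hence by every $\partial/\partial r_j$, and must vanish.
\end{proof}

\section{Final remarks}

By \eqref{G}, each $r_k(\la)$ is a polynomial in $\la_1,\ldots,\la_N$ which is symmetric in the $\la_j-j/\al$ and does not depend on $N\ge l(\la)$. So the shifted symmetry of $\vartheta_\mu$, which was the starting point of~\cite{La2}, is now a consequence of Theorem~\ref{th2}.

Our construction divides by integers and involves subtractions. It does not reprove the integrality of the coefficients of $K_\mu$, established in~\cite{BD}, and it does not address the positivity conjectures of~\cite{La2}.

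\end{document}
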